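\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\def\lra#1{\left\langle #1\right\rangle}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}

\title[Periodic Covariances]{\bf Periodic Covariances:\\
A Short Proof of Reflection Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaffe, J\"akel, and Martinez that
double reflection positivity of a complex covariance survives when a
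coordinate of spacetime is made periodic. The theorem follows from an
inequality for finite sums of translates. This inequality requires no decay
of the covariance, and its proof contains no estimate.

As a result, the series defining the periodic covariance need only converge
conditionally. We also give a brief proof of their criterion for reflection
positivity of a complex Gaussian field.
\end{abstract}

\maketitle

\tableofcontents

\section{Periodic Covariances}

\subsection{Overview}
We consider a translation-invariant covariance $D$, not necessarily hermitian,
on a product of lines and circles. To turn one of the lines into a circle, one
adds up the translates of the kernel of $D$ by all multiples of a period.
Arthur Jaffe, Christian J\"akel, and Roberto Martinez proved that this
operation preserves double \emph{reflection positivity} (RP), whether or not
the periodic coordinate is the reflected one \cite[Proposition VI.3]{JJM}. We
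take this to be the main theorem of their paper.

Let $\vartheta$ be the reflection and $T$ the translation by one period. Write
\[
  q(g)=\lra{g,\vartheta Dg}\;,\qquad
  a_n=\lra{f,\vartheta T^nDf}\;,\qquad
  s_N=\sum_{|n|\leqslant N}a_n\;.
\]
The task is to show that $0\leqslant\lim s_N$ when $f$ is supported in one
half of a period cell. According as $T$ is perpendicular or parallel to the
reflection plane, one has
\[
  a_n=q(T^{n/2}f)
  \qquad\text{or}\qquad
  s_0+\cdots+s_N=q(f+Tf+\cdots+T^Nf)\;.
\]
Either way the $s_N$ are the terms of a series with non-negative partial sums,
so they cannot tend to a negative number. That is the entire argument.

\subsection{More Details}
RP originates in the work of Konrad Osterwalder and Robert Schrader \cite{OS}.
J\"urg Fr\"ohlich, Robert Israel, Elliott Lieb, and Barry Simon treated
periodized long-range couplings on a lattice by means of a moment
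representation \cite{FILS}; see also \cite[Lemma 4.4]{BCC}. Abel Klein and
Lawrence Landau described the RP functions on a circle of length $\ell$ as
mixtures of the functions $e^{-\lambda t}+e^{-\lambda(\ell-t)}$
\cite{KL,NO-Circle}.

The proof in \cite{JJM} avoids such representation theorems. It is the simplest
earlier proof that we know, and the closest to ours. We take from it the
division into two cases, the shift by half a period, and the idea of testing RP
on a sum of translates of $f$.

Our second identity is a form of Lip\'ot Fej\'er's observation that the sum of
the first $N+1$ Dirichlet kernels is a square \cite{Fejer}. In probability
theory it is familiar as the formula for the variance of a sum of stationary
random variables.

\subsection{This Work}
The original proof is already elementary. Ours simplifies it by removing steps,
and it does not rest on a new principle. There are two changes.

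First, an exact finite identity replaces the one analytic step in \cite{JJM}.
There, when $T$ is parallel to the plane, one shifts the index of the series
$\sum a_n$ and averages over $2N+1$ shifts. One then replaces the resulting
infinite double sum by a finite one, in order to exhibit $\sum a_n$ as a limit
of values of $q$ on normalized vectors. The replacement has the error
\[
  \sum_{n\in\mathbb Z}\min\Bigl\{1,\frac{|n|}{2N+1}\Bigr\}\,a_n\;,
\]
which must be shown to vanish as $N\to\infty$; this estimate is left implicit
in \cite{JJM}. We neither rearrange a series nor normalize a vector, and no
error term arises. Absolute convergence therefore drops out of the hypotheses.

Second, we express double RP as one inequality, valid for functions on either
side of the plane. The equivalence is noted in \cite{JJM}, but the proof there
treats $\vartheta D$ and $D\vartheta$ separately in each case, and it also
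separates $n\leqslant0$ from $n\geqslant1$ in the perpendicular case. Here each
case is a single computation.

We fix the setting in \S\ref{Sect:Reflections} and prove the theorem in
\S\ref{Sect:Compactification}, quoting no other result. In
\S\ref{Sect:Gaussian} we reprove the criterion \cite[Proposition III.3]{JJM},
which passes from covariances to Gaussian fields. The proof of the main theorem
does not depend on that section.

\section{Reflections and Periods}\label{Sect:Reflections}

Let $\mathbf X=X_1\times\cdots\times X_d$ be a product of lines and circles. We
realize a circle as an interval centered at $0$ with its endpoints identified.
Inner products are those of $L_2$, and they are linear in the second variable.

\subsection{One-Sided Functions}
Fix an index $j$, temporal or spatial. Let $\vartheta$ denote the self-adjoint
unitary on $L_2(\mathbf X)$ induced by $x_j\mapsto-x_j$; this is the operator
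$\pi_j$ of \cite{JJM}. Put $\mathbf X_\pm=\{x:\pm x_j\geqslant0\}$. Call a
function \emph{one-sided} if it belongs to $L_2(\mathbf X_+)$ or to
$L_2(\mathbf X_-)$.

\begin{definition}[\bf Double RP]
A bounded operator $D$ on $L_2(\mathbf X)$ is \emph{doubly RP} if
$0\leqslant\vartheta D$ and $0\leqslant D\vartheta$ on $L_2(\mathbf X_+)$.
\end{definition}

Set $q(g)=\lra{g,\vartheta Dg}$. Since $\lra{g,D\vartheta g}=q(\vartheta g)$
and $\vartheta$ exchanges the two sides, the definition says exactly that
\begin{equation}\label{One-Sided}
  0\leqslant q(g)\qquad\text{for every one-sided } g\;.
\end{equation}

\subsection{The Compactified Covariance}
Fix an index $i$ with $X_i=\mathbb R$, allowing $i=j$, and a period $\ell>0$.
For real $u$ let
\[
  (T^uf)(x)=f(x-u\ell e_i)\;,
\]
where $e_i$ is the unit vector along $X_i$. Let $\mathbf X^{ci}$ arise from
$\mathbf X$ on replacing $X_i$ by a circle of length $\ell$. We regard
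$L_2(\mathbf X^{ci})$ as the subspace of $L_2(\mathbf X)$ supported in the cell
$|x_i|\leqslant\ell/2$. This identification respects both $\vartheta$ and
one-sidedness.

\begin{definition}[\bf Compactification]\label{Def:Compactification}
A bounded operator $D^{ci}$ on $L_2(\mathbf X^{ci})$ is the
\emph{compactification} of $D$ if
\begin{equation}\label{Periodization}
  \lra{h,D^{ci}f}=\lim_{N\to\infty}\sum_{|n|\leqslant N}\lra{h,T^nDf}
\end{equation}
for all bounded, compactly supported $f,h\in L_2(\mathbf X^{ci})$.
\end{definition}

In \cite{JJM} the operator $D^{ci}$ is given by the kernel
\begin{equation}\label{Kernel}
  \sum_{n\in\mathbb Z}D(x-x'+n\ell e_i)\;.
\end{equation}
There the kernel of $D$ is assumed to decay fast enough for absolute
convergence, and each case of the proof starts by integrating \eqref{Kernel}
term by term. This gives \eqref{Periodization}, which is the only consequence
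of decay that we retain. By dominated convergence, it holds as soon as
$\sum_n|D(x+n\ell e_i)|$ is locally integrable.

\section{Compactification}\label{Sect:Compactification}

\begin{proposition}[\bf RP Survives Compactification]\label{Prop:Main}
Suppose that $D$ is doubly RP and commutes with the translations $T^u$. For a
one-sided $f\in L_2(\mathbf X^{ci})$ put $a_n=\lra{f,\vartheta T^nDf}$ and
$s_N=\sum_{|n|\leqslant N}a_n$. Then
\begin{equation}\label{Finite}
  0\leqslant s_0+s_1+\cdots+s_N\qquad\text{for all } N\geqslant0\;.
\end{equation}
Consequently the compactification $D^{ci}$, whenever it exists, is doubly RP.
\end{proposition}

\begin{remark}
This contains \cite[Proposition VI.3]{JJM}. The symmetry $D=D^{\rm T}$ assumed
there plays no role in either proof. If the kernel $D(x)$ is integrable on
$\mathbf X$, then its periodization is integrable on $\mathbf X^{ci}$. One can
then apply the proposition repeatedly and compactify any set of coordinates.
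\end{remark}

\begin{proof}[\bf Proof]
{\bf The Case $i=j$.} Here $T^{-u}\vartheta=\vartheta T^u$, so
\[
  a_n=q(T^{n/2}f)\;.
\]
On the support of $T^{n/2}f$, the coordinate $x_j$ lies between two consecutive
multiples of $\ell/2$. Thus $T^{n/2}f$ is one-sided, and $0\leqslant a_n$ for
all $n\in\mathbb Z$.

\medskip\noindent
{\bf The Case $i\neq j$.} Here $T$ commutes with $\vartheta$ and preserves each
side. Thus $f+Tf+\cdots+T^Nf$ is one-sided, and
\[
  0\leqslant q(f+Tf+\cdots+T^Nf)=\sum_{m,m'=0}^N a_{m'-m}=s_0+\cdots+s_N\;,
\]
because the pairs with $\max\{m,m'\}=M$ produce each difference $-M,\ldots,M$
exactly once.

\medskip
This proves \eqref{Finite}. In particular the $s_N$ are real. They cannot have
a negative limit, for then the sums in \eqref{Finite} would tend to $-\infty$.
If $f$ is bounded with compact support, their limit is
$\lra{f,\vartheta D^{ci}f}$, by \eqref{Periodization} with $h=\vartheta f$.
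Such $f$ are dense on either side, so $D^{ci}$ satisfies \eqref{One-Sided}.
\end{proof}

Boundedness of $D^{ci}$ enters only in the last sentence. Without it, one still
has $0\leqslant\lim s_N$ for every one-sided $f\in L_2(\mathbf X^{ci})$ for
which the limit exists.

\subsection{Two Examples}
The examples are not needed for the proof. In both we take $\ell=\pi$.

\medskip
\paragraph{\em Conditional Convergence:}
On $\mathbb R^2$ let $D(t,y)=e^{-|t|}\,y^{-1}\sin y$. Reflect $t$ and
compactify $y$. The Fourier transform of $D$ is bounded. On either half-plane
$\vartheta D$ has the kernel
\[
  \tfrac12\int_{-1}^{1}e^{-|t|+iky}\,e^{-|t'|-iky'}\,dk\;,
\]
so $D$ is doubly RP. The partial fraction expansion of $1/\sin y$ gives
\[
  \sum_{|n|\leqslant N}D(t,y+n\pi)
  =e^{-|t|}\sum_{|n|\leqslant N}\frac{(-1)^n\sin y}{y+n\pi}
  \longrightarrow e^{-|t|}\;.
\]
The tails alternate, so the convergence is uniform for $|y|\leqslant\pi$, and
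\eqref{Periodization} holds. The series does not converge absolutely for any
$y\notin\pi\mathbb Z$. Hence Proposition~\ref{Prop:Main} covers strictly more
kernels than the statement in \cite{JJM}.

\medskip
\paragraph{\em The Need for Half Periods:}
No argument using only whole periods can settle the case $i=j$. On $\mathbb R$
consider the kernel $D(x,x')=\cos x\;e^{-|x-x'|}\cos x'$. This operator
commutes with $T$, but not with $T^{1/2}$. It is doubly RP, since
$q(g)=|\int e^{-|x|}g(x)\cos x\,dx|^2$ for one-sided $g$. For
$x,x'\in[0,\pi/2]$, summing two geometric series shows that
$\vartheta\sum_nT^nD$ has the kernel
\[
  \cos x\,\cos x'\;\frac{e^{-(x+x')}-e^{x+x'-\pi}}{1+e^{-\pi}}\;.
\]
This is negative for $x,x'\in(\pi/4,\pi/2)$, so the compactification is not RP.

\section{Gaussian Fields}\label{Sect:Gaussian}

Let $\mathcal E$ be the symmetric Fock space over $L_2(\mathbf X)$, with vacuum
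$\Omega$ and with $[A(h),A^*(k)]=\lra{h,k}$. Let $\Theta$ be the second
quantization of $\vartheta$. The exponential vectors
$\Exp h=\sum_nh^{\otimes n}/\sqrt{n!}$ satisfy
\[
  \lra{\Exp h,\Exp k}_{\mathcal E}=e^{\lra{h,k}}\;,
  \qquad
  \Theta\Exp h=\Exp\vartheta h\;.
\]
Let $\sigma$ be a bounded operator with
$\vartheta\sigma^{\rm T}\vartheta=\sigma^*$, where ${\rm T}$ denotes the
transpose. The neutral fields of \cite[Proposition III.3]{JJM} have the form
\[
  \Phi(f)=A^*(\sigma f)+A(\overline{\sigma f})\;,
\]
with covariance $D=\sigma^{\rm T}\sigma$. The condition on $\sigma$ gives
$\vartheta D=\sigma^*\vartheta\sigma$, so $q$ is real. It also gives
\begin{equation}\label{D-Symmetries}
  D=D^{\rm T}\;,\qquad \vartheta D\vartheta=\overline D\;.
\end{equation}

Put $h=\sigma f$. The entire function
$v(z)=e^{z^2\langle\overline h,h\rangle/2}\Exp(zh)$ satisfies $v(0)=\Omega$ and
$v'=\Phi(f)v$, coefficient by coefficient. Its Taylor series is therefore that
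of $e^{z\Phi(f)}\Omega$. At $z=i$ one obtains the usual normal-ordering formula
\begin{equation}\label{Normal-Order}
  e^{i\Phi(f)}\Omega=S(f)\Exp(i\sigma f)\;,
  \qquad S(f)=e^{-\frac12\lra{\overline f,Df}}\;.
\end{equation}
In particular $S(f)=\langle\Omega,e^{i\Phi(f)}\Omega\rangle_{\mathcal E}$. Let
$\mathcal E_\pm$ be the closed span of the vectors \eqref{Normal-Order}, for
Schwartz functions $f$ supported in $\mathbf X_\pm$.

\begin{proposition}[\bf Gaussian Criterion]\label{Prop:Gaussian}
One has $S(-\vartheta\overline f)=\overline{S(f)}$, and every matrix
$M_{rr'}=S(f_{r'}-\vartheta\overline{f_r})$ is hermitian. For either choice of
sign, the following are equivalent:
\begin{itemize}
\item[(i)] $0\leqslant\Theta$ on $\mathcal E_\pm$.
\item[(ii)] $0\leqslant M$ for all finite families of Schwartz functions $f_r$
supported in $\mathbf X_\pm$.
\item[(iii)] $0\leqslant\vartheta D$ on $L_2(\mathbf X_\pm)$.
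\end{itemize}
\end{proposition}

\begin{remark}
For real fields the criterion is classical \cite[\S6.2]{GJ}. The use of Fock
space to exponentiate a positive form is also known; see
\cite[Remark 1.8]{NO-Dilations}. We include the proof for completeness. Unlike
the one in \cite{JJM}, it obtains (iii) from (ii) without differentiating.
\end{remark}

\begin{proof}[\bf Proof]
Everything follows from
\begin{equation}\label{Gram}
  \bigl\langle e^{i\Phi(f)}\Omega,\Theta e^{i\Phi(g)}\Omega
  \bigr\rangle_{\mathcal E}
  =\overline{S(f)}\,S(g)\,e^{\lra{f,\vartheta Dg}}
  =S(g-\vartheta\overline f)\;.
\end{equation}
The first equality comes from \eqref{Normal-Order} and
$\sigma^*\vartheta\sigma=\vartheta D$. For the second, expand the exponent of
$S(g-\vartheta\overline f)$ and use \eqref{D-Symmetries}.

Taking $g=0$ gives the first claim. By \eqref{Gram}, $M$ is the matrix of the
bounded hermitian form $\lra{\,\cdot\,,\Theta\,\cdot\,}_{\mathcal E}$ on the
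vectors $e^{i\Phi(f_r)}\Omega$. Hence $M$ is hermitian, and (i) is equivalent
to (ii).

As $S$ never vanishes, $M$ is positive exactly when the matrix
$K_{rr'}=e^{\lra{f_r,\vartheta Df_{r'}}}$ is positive. If (iii) holds, the
exponents form the Gram matrix of some vectors $u_r$, and $K$ is the Gram
matrix of the vectors $\Exp u_r$. This gives (ii). Conversely, take $f_1=f$ and
$f_2=0$. Then (ii) gives $0\leqslant\det K=e^{q(f)}-1$, so $0\leqslant q(f)$.
Statement (iii) follows by density.
\end{proof}

\section{Summary of Inherited Positivity}

Let $D$ be translation invariant, with compactification $D^{ci}$. For any
coordinate reflection, each of the following properties passes from
$\mathbf X$ to $\mathbf X^{ci}$.

\medskip
\paragraph{\em Covariances:}
Double RP of $D$, by Proposition~\ref{Prop:Main}.

\medskip
\paragraph{\em Neutral Fields:}
Double RP of the functional $S$, meaning condition (ii) of
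Proposition~\ref{Prop:Gaussian} for both signs. The operator
$\sum_{|n|\leqslant N}T^n$ is real and symmetric, and it commutes with
$\vartheta$ and $D$. Hence $D^{ci}$ inherits \eqref{D-Symmetries}, which is all
that the step from (iii) to (ii) uses.

\medskip
\paragraph{\em Charged Fields:}
The condition that $0\leqslant\vartheta D$ and $0\leqslant\vartheta D^{\rm T}$
on $L_2(\mathbf X_+)$, which governs RP of the charged fields in
\cite[\S V]{JJM}. Since
$\langle f,\vartheta D^{\rm T}f\rangle
=\langle\overline f,D\vartheta\overline f\rangle$,
this is double RP of the possibly non-symmetric operator $D$.

\end{document}
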